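\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\di}{\diamondsuit}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Dem}{\mathcal{D}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\vn}{\varnothing}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

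\title{Affine crystals without their $n$-arrows and the $X=K$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lecouvey, Okado and Shimozono showed that, in large rank, the one-dimensional sums
of a nonexceptional affine algebra expand into those of affine type $A$ with
Littlewood--Richardson coefficients. We give a short proof, in which the expansion
is read off from the components that remain when the $n$-arrows of the crystal are
erased. The six families outside type $A$ are treated together, and no tableau
model, crystal automorphism or splitting map is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Kostka number is a multiplicity in a tensor product of symmetric powers of the
vector representation of $\gl_n$. Nakayashiki and Yamada \cite{NY} found that its
$q$-analogue, the Kostka polynomial, arises by counting the highest weight vertices
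of a finite affine crystal according to their energy. The same count can be made in
any tensor product of Kirillov--Reshetikhin (KR) crystals, and the resulting
polynomials are the one-dimensional sums. Shimozono and Zabrocki \cite{SZ}
conjectured that in large rank the sums of every nonexceptional type are determined
by those of type $A$. This is known as $X=K$. It identifies one-dimensional sums
with parabolic Lusztig $q$-analogues, through a formula of Lecouvey \cite{Lec}.

The conjecture was proved for the crystals $B^{1,s}$ in \cite{Sh2,LS}, and in general
by Lecouvey, Okado and Shimozono \cite[Theorem 10.1]{LOS}. Our purpose is to give a
simpler proof of their theorem.

\bigskip

Here is the statement. Let $\geh$ be a nonexceptional affine algebra other than
$A_n^{(1)}$, with Dynkin nodes $I=\{0,1,\dots,n\}$. Its \emph{kind} is one of the
partitions $\di=(1),(2),(1,1)$, as listed in \eqref{E:table}. Let $\Pa^\di$ consist
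of all partitions, those with even rows, or those with even columns, respectively,
and let $\Pa_n$ be the set of partitions with at most $n$ parts. Given rectangles
$R_j=(s_j^{r_j})$, put $|R|=\sum_j r_js_j$ and
\begin{equation}\label{E:B}
 B^R=B^{r_1,s_1}\ot\dots\ot B^{r_p,s_p},\qquad\text{where } r_1+\dots+r_p\le n-2 .
\end{equation}
Let $B_A^R$ be the product of the KR crystals of type $A_{n-1}^{(1)}$ with the same
indices. Denote the one-dimensional sums of these two crystals by $\Xb_{\la,B^R}$
and $\Xb^\vn_{\nu,B_A^R}$. We prove, as Theorem \ref{T:main}, that for all
$\la\in\Pa_n$
\begin{equation}\label{E:XK}
 \Xb_{\la,B^R}(q)=q^{\frac{|R|-|\la|}{|\di|}}
 \sum_{\nu\in\Pa_n}\ \sum_{\delta\in\Pa^\di}c^\nu_{\la\delta}\;
 \Xb^\vn_{\nu,B_A^R}\bigl(q^{\frac{2}{|\di|}}\bigr).
\end{equation}

The proof in \cite{LOS} first passes, using the stability observed in \cite{SZ}, to
the three families whose diagrams have the symmetry $i\mapsto n-i$. It lifts this
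symmetry to an automorphism $\sigma$ of $B^R$, by computations with $\pm$-diagrams
and row tableaux. It then locates the images under $\sigma$ of the highest weight
vertices by means of row splitting, box splitting and an insertion algorithm. That
last step asks for $n$ to be sufficiently large, and the estimate given for it in
\cite{LOS2} is $n>2\ell(\la)+1+|R|-|\la|$. Another proof can be assembled from the
theory of rigged configurations, by combining the $X=M$ theorems of \cite{KSS,OSS}
with the identity for fermionic formulas in \cite{OSa}. Related identities in finite
rank, for the crystals $B^{r,1}$, are derived from Koornwinder polynomials in
\cite{GILL}.

We leave the highest weight vertices where they are and erase the $n$-arrows instead.
The nodes $J=\{0,\dots,n-1\}$ form a diagram of type $B_n$, $C_n$ or $D_n$, which
depends only on $\di$. The crystal $B_A^R$ sits in $B^R$ as the set of vertices whose
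weight has the largest coordinate sum. We show three things.
\begin{enumerate}
\item The classical highest weight vertices of $B^R$ are the $\gl_n$-highest weight
vertices of polynomial weight in the $J$-components which meet $B_A^R$
(Theorem \ref{T:hw}). The coefficients in \eqref{E:XK} count them.
\item On these vertices the coenergy is $(|R|-|\la|)/|\di|$ plus a function which is
constant on $J$-components (Theorem \ref{T:DE}).
\item On $B_A^R$ this function is $2/|\di|$ times the type $A$ coenergy
(Theorem \ref{T:EA}).
\end{enumerate}

This division into three steps is due to \cite{LOS}. Where $\sigma$ exists, (1) and
(2) are Theorems 7.1 and 8.1 of that paper transported by $\sigma$, and (3)
corresponds to its Section 9. What is new is that the steps can be stated without
$\sigma$, and can then be proved by comparing weights. Step (1) follows from a
property of Demazure crystals of finite type, and step (3) from a sequence of
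simple reflections. The $0$-arrows are never computed. Viewing a KR crystal through
two subdiagrams of finite type is itself a familiar device; see \cite{OS,FOS1,Kw}.

We use the existence and classical decomposition of KR crystals, the definition of
coenergy and its known value in type $A$, and standard results on finite type. These
are stated in Sections \ref{S:mult} and \ref{S:crystals}. No result of \cite{LOS} is
assumed, and neither is stability. The only condition on the rank is the one in
\eqref{E:B}.

\section{Two multiplicity formulae}\label{S:mult}

\subsection{Notation on roots and weights}
We number the nodes as in \cite{Kac} and put $I_0=I\setminus\{0\}$. Classical weights
are vectors in $\mathbb{R}^n$, with standard basis $\epsilon_1,\dots,\epsilon_n$ and
scalar product $(\cdot,\cdot)$. We write $\al_i$ for the classical part of the $i$-th
simple root. Thus $\al_i=\epsilon_i-\epsilon_{i+1}$ for $0<i<n$, and the other two
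are as follows.
\begin{equation}\label{E:table}
\begin{array}{|c||c|c|c|c|c|c|}\hline
\geh & D_{n+1}^{(2)} & A_{2n}^{(2)} & C_n^{(1)} & B_n^{(1)} & A_{2n-1}^{(2)} & D_n^{(1)}\\ \hline\hline
\di & \multicolumn{2}{c|}{(1)} & (2) & \multicolumn{3}{c|}{(1,1)}\\ \hline
\al_0 & \multicolumn{2}{c|}{-\epsilon_1} & -2\epsilon_1 & \multicolumn{3}{c|}{-\epsilon_1-\epsilon_2}\\ \hline
\al_n & \epsilon_n & 2\epsilon_n & 2\epsilon_n & \epsilon_n & 2\epsilon_n & \epsilon_{n-1}+\epsilon_n\\ \hline
\end{array}
\end{equation}
We have $\langle\al_i^\vee,\mu\rangle=2(\al_i,\mu)/(\al_i,\al_i)$, and the reflection
in $\al_i$, denoted $\mathsf{s}_i$, is a signed permutation. For a vector $\mu$ put
$|\mu|=\sum_i\mu_i$ and $\|\mu\|=\sum_i|\mu_i|$, and let $\one=(1,\dots,1)$.
Partitions are regarded as vectors. We abbreviate $d=|\di|$, and $\di_1$ is the first
part of $\di$. Note that $|\al_0|=-d$, that $|\al_n|>0$, and that $|\al_i|=0$ for all
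other $i$.

Call an integer $k$ \emph{admissible} if $1\le k\le n$, and $k\ge2$ when $\di=(1,1)$.
For such $k$ put
\[
 J_k=\{0,1,\dots,k-1\},\qquad L_k=\{1,\dots,k-1\},\qquad J=J_n,\qquad L=L_n .
\]
The $\al_j$ with $j\in J_k$ are simple roots, in $\mathbb{R}^k$, of a semisimple Lie
algebra $\geh_{J_k}$. Its type is $B_k$, $C_k$, $D_k$ for $\di=(1),(2),(1,1)$
respectively, and $L_k$ defines a Levi subalgebra $\gl_k$. We write $V_A(\la)$ for
the irreducible $\gl_k$-module of highest weight $\la$.

In formulas about symmetric functions $s_\la$ is a Schur function, and $f^\perp$ is
the adjoint of multiplication by $f$. Littlewood's identities
\cite[I.5, Examples 4 and 5]{Mac} say that
\begin{equation}\label{E:Omega}
 \Omega:=\sum_{\delta\in\Pa^\di}s_\delta=\prod_{i<j}\frac1{1-x_ix_j}\cdot
 \begin{cases}
 \prod_i(1-x_i)^{-1}&\text{if }\di=(1),\\
 \prod_i(1-x_i^2)^{-1}&\text{if }\di=(2),\\
 1&\text{if }\di=(1,1).
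 \end{cases}
\end{equation}
Define
\[
 a^\nu_\la=\sum_{\delta\in\Pa^\di}c^\nu_{\la\delta},\qquad\text{so that}\qquad
 \Omega^\perp s_\nu=\sum_\la a^\nu_\la s_\la .
\]
The number $a^\nu_\la$ vanishes unless $\la\subset\nu$. For a rectangle $\nu=(s^r)$
it is $1$ if the complement of $\la$ in $\nu$, turned by $180$ degrees, belongs to
$\Pa^\di$, and it is $0$ otherwise.

\subsection{Tensor products}
Let $V(\la)$ be the irreducible module of highest weight $\la$ over the classical
algebra $\geh_{I_0}$, and let $W(\nu)=\bigoplus_\la V(\la)^{\oplus a^\nu_\la}$. The
next lemma is known \cite{Kl,SZ,Lec}. We include its short proof.

\begin{lemma}\label{L:count}
If $r_1+\dots+r_p\le n-2$, the multiplicity of $V(\la)$ in
$W(R_1)\ot\dots\ot W(R_p)$ is
$\sum_\nu a^\nu_\la\,\langle s_{R_1}\cdots s_{R_p},s_\nu\rangle$.
\end{lemma}

\begin{proof}
Encode $V(\la)$ by $s_\la$. The Newell--Littlewood rule \cite{Ki,KT} states that if
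$\ell(\la)+\ell(\mu)<n$, then $V(\la)\ot V(\mu)$ is encoded by
$\sum_\zeta(s_\zeta^\perp s_\la)(s_\zeta^\perp s_\mu)$. By \eqref{E:Omega} and the
Cauchy identity, $\Omega(x,y)=\Omega(x)\Omega(y)\sum_\zeta s_\zeta(x)s_\zeta(y)$.
Taking adjoints gives
\[
 \Omega^\perp(fg)=\sum_\zeta(s_\zeta^\perp\Omega^\perp f)(s_\zeta^\perp\Omega^\perp g).
\]
By induction on $p$, the tensor product is encoded by
$\Omega^\perp(s_{R_1}\cdots s_{R_p})$.
\end{proof}

\subsection{Restriction to $\gl_k$}
The case $t=0$ of the following lemma is the polynomial part of Littlewood's
branching rule. We also need it for shifted weights.

\begin{lemma}\label{L:branch}
Let $k$ be admissible, $\la,\nu\in\Pa_k$ and $t\in\frac12\Z_{\ge0}$. Suppose that
$V$ is a finite-dimensional irreducible $\geh_{J_k}$-module of lowest weight
$\eta=(\nu_k,\dots,\nu_1)-t\one$. If $2t<\la_k+\nu_k+\di_1$, which always holds for
$t=0$, then $V_A(\la-t\one)$ has multiplicity $a^\nu_\la$ in $V$.
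\end{lemma}

\begin{proof}
Let $\mathfrak u$ be the sum of the root spaces of $\geh_{J_k}$ for the positive
roots that involve $\al_0$. These roots are the $-\epsilon_i-\epsilon_j$ with $i<j$,
together with the $-\epsilon_i$ if $\di=(1)$ and the $-2\epsilon_i$ if $\di=(2)$. By
\eqref{E:Omega}, the $\gl_k$-module $U(\mathfrak u)$ is the sum of the
$V_A(\delta)^*$ over $\delta\in\Pa^\di\cap\Pa_k$. Hence $V_A(\la-t\one)$ has
multiplicity $a^\nu_\la$ in the generalized Verma module
$M=U(\mathfrak u)\ot V_A(\nu-t\one)$ of lowest weight $\eta$.

The kernel of $M\to V$ is generated by a lowest weight vector of weight
$\eta'=\mathsf{s}_0\eta+\al_0$ \cite[\S21.4]{Hum}. It is therefore a quotient of
$U(\mathfrak u)\ot Y$, where $Y$ is the irreducible $\gl_k$-module of lowest weight
$\eta'$. The lowest weight of a constituent of $U(\mathfrak u)\ot Y$ is $\eta'$ plus
a weight of $U(\mathfrak u)$, so its first coordinate is at most $\eta'_1$. In the
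three kinds $\eta'_1$ equals $t-\nu_k-1$, $t-\nu_k-2$ and $t-\nu_{k-1}-1$. Thus
$\eta_1'\le t-\nu_k-\di_1<\la_k-t$. Since $\la_k-t$ is the first coordinate of the
lowest weight of $V_A(\la-t\one)$, this module does not occur in the kernel.
\end{proof}

\section{Background on crystals}\label{S:crystals}

\subsection{KR crystals}
We follow Kashiwara's convention for tensor products. On $b_1\ot b_2$, the operator
$e_i$ acts on the left factor exactly when $\vphi_i(b_1)\ge\veps_i(b_2)$, and $f_i$
does so exactly when $\vphi_i(b_1)>\veps_i(b_2)$. For $K\subset I$, a vertex is
\emph{$K$-highest} if it is killed by all $e_i$ with $i\in K$, and \emph{$K$-lowest}
if it is killed by the corresponding $f_i$. The $K$-highest vertices of a set $S$
form $\hw_K(S)$, and those of weight $\la$ form $\hw_K^\la(S)$. The left factor of a
$K$-highest vertex is $K$-highest.

The KR crystals $B^{r,s}$ exist by \cite{OS}. Their tensor products are regular: for
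$K\subsetneq I$, each $K$-component is the crystal of a finite-dimensional irreducible
$\geh_K$-module. In particular $\veps_i$ is constant along $j$-strings if $i$ and $j$
are distinct and not adjacent. For $r\le n-2$ the decomposition into
$I_0$-components is \cite{OS,FOS1}
\begin{equation}\label{E:KR}
 B^{r,s}\cong\bigoplus_\la B(\la)^{\oplus a^{(s^r)}_\la},
\end{equation}
where $B(\la)$ is the crystal of $V(\la)$. We write $u$ for the vertex of weight
$(s^r)$, and $u_j$ for this vertex in $B_j=B^{r_j,s_j}$.

\subsection{Coenergy and one-dimensional sums}
We recall the definitions from \cite{KMN,HKOTT}, normalized as in
\cite[\S3]{LOS}. There is a unique isomorphism
\[
 \RR:B_1\ot B_2\to B_2\ot B_1,\qquad b_1\ot b_2\mapsto b_2'\ot b_1',
\]
which is the identity if $B_1=B_2$. The local coenergy $\Hb$ is the unique function
on $B_1\ot B_2$ that is constant on $I_0$-components, vanishes at $u_1\ot u_2$, and
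satisfies
\begin{equation}\label{E:H}
 \Hb(e_0b)-\Hb(b)=\chi(e_0\text{ acts on }b_2\text{ in }b)
 -\chi(e_0\text{ acts on }b_2'\text{ in }\RR b)
\end{equation}
whenever $b=b_1\ot b_2$ and $e_0b\neq0$. Here $\chi$ is $1$ on true statements and
$0$ on false ones. So the difference is $1$ if $e_0$ acts on the right in both $b$
and $\RR b$, it is $-1$ if $e_0$ acts on the left in both, and it is $0$ otherwise.
This symmetry gives $\Hb\circ\RR=\Hb$.

For $r\le n-2$ the level of $B^{r,s}$ is $m=\lceil s/\di_1\rceil$ \cite{FOS2}. Let
$b^\natural\in B^{r,s}$ be the vertex with $\vphi_0(b^\natural)=m$ and
$\vphi_i(b^\natural)=0$ for $i\ne0$. The coenergy of $b\in B^{r,s}$ is
$\Db(b)=\Hb(b^\natural\ot b)-\Hb(b^\natural\ot u)$. From the tensor product rule and
\eqref{E:H} we see that $\Db$ is constant on $I_0$-components, and that
\begin{equation}\label{E:good}
 \Db(u)=0,\qquad \Db(e_0b)=\Db(b)+1\quad\text{if }\veps_0(b)>m .
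\end{equation}
For $b=b_1\ot\dots\ot b_p\in B^R$ and $i\le j$, let $b_j^{(i)}\in B_j$ be the factor
found in position $i$ after $B_j$ has been moved there by the maps $\RR$. Then
\begin{gather}
 \Db(b)=\sum_j\Db(b_j^{(1)})+\sum_{i<j}\Hb(b_i\ot b_j^{(i+1)}),\label{E:D}\\
 \Xb_{\la,B^R}(q)=\sum_{b\in\hw^\la_{I_0}(B^R)}q^{\Db(b)} .\notag
\end{gather}

In type $A_{n-1}^{(1)}$ the same definitions give $\RR_A$, $\Hb_A$, $\Db_A$ and
$\Xb^\vn$. We use $\gl_n$-weights there. As an $L$-crystal, $B_A^{r,s}$ is the crystal
of $V_A((s^r))$, so the first sum in \eqref{E:D} vanishes. A product of two
rectangular Schur functions is multiplicity free \cite{St}, so $\RR_A$ is the only
isomorphism of $L$-crystals between its source and its target. By \cite{SW,Sh1}, on
the $L$-component of highest weight $\nu$ in $B_A^{r_1,s_1}\ot B_A^{r_2,s_2}$ we have
\begin{equation}\label{E:HA}
 \Hb_A=\sum_{i>\max(r_1,r_2)}\nu_i .
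\end{equation}
(This is stated in \cite{Sh1} for the energy $|R_1\cap R_2|-\Hb_A$, which counts the
cells of $\nu$ to the right of column $\max(s_1,s_2)$.)

\subsection{Faces}
The weights of $B(\la)$ lie in the convex hull of the Weyl group orbit of $\la$, so
they satisfy $\|\mu\|\le|\la|$. By \eqref{E:KR}, a vertex $b\in B^{r,s}$ has
$\|\wt b\|\le rs$, and equality forces $b\in B((s^r))$. Hence, for
$\xi\in\{0,\pm1\}^n$, the function $(\xi,\wt b)$ is at most $|R|$ on $B^R$. Define
the \emph{face}
\[
 F_\xi(B^R)=\{b\in B^R\mid(\xi,\wt b)=|R|\}=F_\xi(B_1)\ot\dots\ot F_\xi(B_p).
\]
Because $|R|$ is an upper bound,
\begin{equation}\label{E:face}
 \text{$e_i$ kills $F_\xi$ if $(\xi,\al_i)>0$,}\qquad
 \text{$f_i$ kills $F_\xi$ if $(\xi,\al_i)<0$.}
\end{equation}

The \emph{top face} is $F=F_\one$. It is killed by $e_n$ and by $f_0$. Among the
operators $f_i$ with $i\in I_0$, only $f_n$ changes $|\wt b|$, and it lowers it. So
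$F(B^{r,s})$ is the $L$-component of $u$. We may therefore identify
\begin{equation}\label{E:top}
 F(B^R)=B_A^R\qquad\text{as $L$-crystals.}
\end{equation}
The weight $\nu$ of a vertex of $\hw_L(F(B^R))$ is a partition of $|R|$ with at most
$n-2$ parts. There are $\langle s_{R_1}\cdots s_{R_p},s_\nu\rangle$ such vertices of
weight $\nu$.

\subsection{Demazure crystals}\label{SS:Dem}
Let $V$ be a finite-dimensional irreducible $\geh_J$-module with crystal $C$. For each
extremal weight $\mu$ choose a nonzero vector $x_\mu\in V$ of that weight. By
\cite[\S3.2]{Kas} there are subsets $\Dem_\mu\subset C$ with the following
properties.
\begin{enumerate}
\item[(D1)] $\Dem_\mu$ has the character of $U(\mathfrak n^+_J)x_\mu$, where
$\mathfrak n_J^+$ is spanned by the positive root vectors. In particular
$\Dem_\mu=C$ if $\mu$ is the lowest weight.
\item[(D2)] $e_i\Dem_\mu\subset\Dem_\mu\cup\{0\}$ for all $i\in J$.
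\item[(D3)] If $\langle\al_i^\vee,\mu\rangle>0$, then
$\Dem_{\mathsf{s}_i\mu}=\bigcup_{a\ge0}f_i^a\Dem_\mu\setminus\{0\}$.
\end{enumerate}

\section{Highest weight vertices and $J$-components}

Write $F=F(B^R)$. For $v\in\hw_L(F)$, let $C(v)$ be the $J$-component of $v$ in $B^R$.
This section is devoted to the following equality of sets.

\begin{theorem}\label{T:hw}
For every $\la\in\Pa_n$,
\[
 \hw^\la_{I_0}(B^R)=\bigsqcup_{v\in\hw_L(F)}\hw_L^\la(C(v)),
\]
and the set indexed by $v$ has $a_\la^{\wt v}$ elements.
\end{theorem}

\begin{lemma}\label{L:comp}
If $v\in\hw_L(F)$ has weight $\nu$, then $C(v)$ has lowest weight
$(\nu_n,\dots,\nu_1)$. Different vertices $v$ give different components.
\end{lemma}

\begin{proof}
The $L$-lowest vertex in the $L$-component of $v$ has the stated weight. It lies in
$F$, so $f_0$ kills it, and it is the lowest vertex of $C(v)$. All of $C(v)$ is
reached from it by the $e_j$ with $j\in J$. Of these, $e_0$ lowers $|\wt b|$ and the
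others preserve it. Hence $C(v)\cap F$ is the $L$-component of $v$.
\end{proof}

\begin{lemma}\label{L:key}
Let $v\in\hw_L(F)$ have weight $\nu$, and let $k\ge\ell(\nu)$ be admissible. Then for
$\la\in\Pa_n$, every $b\in\hw_L^\la(C(v))$ lies in the $J_k$-component of $v$.
\end{lemma}

\begin{proof}
We apply Section \ref{SS:Dem} to $C=C(v)$ and the extremal weight
\[
 \mu=(\nu_k,\dots,\nu_1,0,\dots,0).
\]
Sorting $\mu$ into increasing order takes it to the lowest weight of $C$, by
reflections $\mathsf{s}_i$ with $i\in L$ to each of which (D3) applies. So every
vertex of $C$ is obtained from a vertex of $\Dem_\mu$ by operators $f_i$ with
$i\in L$. As $b$ is $L$-highest, it belongs to $\Dem_\mu$.

By (D1), $\la-\mu=\sum_{j\in J}\beta_j\al_j$ with all $\beta_j\ge0$. For $k\le j<n$,
adding up the last $n-j$ coordinates gives $-\beta_j=\la_{j+1}+\dots+\la_n\ge0$. So
$\beta_j=0$ for $j\notin J_k$. Consequently $U(\mathfrak n_J^+)x_\mu$ and
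$U(\mathfrak n_{J_k}^+)x_\mu$ have the same $\la$-weight space.

Let $c$ be the unique vertex of $C$ of weight $\mu$. It is the $L_k$-lowest vertex in
the $L_k$-component of $v$. The extremal weight $\mu$ is antidominant for $J_k$. Hence
$U(\mathfrak n^+_{J_k})x_\mu$ is an irreducible $\geh_{J_k}$-module of lowest weight
$\mu$, and its crystal is the $J_k$-component of $c$, of which $c$ is the lowest
vertex. By (D2) this component is contained in $\Dem_\mu$. By (D1) and the previous
paragraph it has as many vertices of weight $\la$ as $\Dem_\mu$ has. So it contains
$b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hw}]
By Lemma \ref{L:comp} the union is disjoint, and by Lemma \ref{L:branch} with $k=n$
and $t=0$ its terms have the stated sizes. By \eqref{E:top}, \eqref{E:KR} and
Lemma \ref{L:count}, the two sides then have the same cardinality. It remains to
prove that $e_n$ kills every $b\in\hw_L^\la(C(v))$.

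Let $k$ be the node adjacent to $n$, so that $k=n-2$ for $D_n^{(1)}$ and $k=n-1$
otherwise. Then $k\ge2$ and $k\ge\ell(\wt v)$. By Lemma \ref{L:key}, $b$ is joined to
$v$ by arrows with colors in $J_k$. None of these colors is adjacent to $n$. Therefore
$\veps_n(b)=\veps_n(v)$, and $\veps_n(v)=0$ because $v\in F$.
\end{proof}

\section{A coenergy constant on $J$-components}

For $b_1\ot b_2\in B_1\ot B_2$ with image $b_2'\ot b_1'$ under $\RR$, define
\begin{equation}\label{E:G}
 G(b_1\ot b_2)=\Hb(b_1\ot b_2)+\frac{|\wt b_2|-|\wt b_2'|}{d},
\end{equation}
and for $b\in B^R$ define
\begin{equation}\label{E:E}
 E(b)=\sum_{i<j}G(b_i\ot b_j^{(i+1)}).
\end{equation}
The correction term in \eqref{E:G} comes from \cite[Lemma 8.2]{LOS}, which says that
$G=\Hb\circ\sigma$ when $\sigma$ exists. We shall prove the following.

\begin{theorem}\label{T:DE}
The functions $G$ and $E$ are constant on $J$-components. For
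$b\in\hw_{I_0}^\la(B^R)$,
\[
 \Db(b)=E(b)+\frac{|R|-|\la|}{d}.
\]
\end{theorem}

We begin with one tensor factor. The formula is that of \cite[\S3.5]{LOS}. As in
\cite{FSS,LOS}, we single out the arrows to which \eqref{E:good} applies by tensoring
with a highest weight vertex. However, we obtain a path of such arrows from
Lemma \ref{L:branch}, without having to construct it.

\begin{proposition}\label{P:single}
If $r\le n-2$ and $b\in\hw_{I_0}^\la(B^{r,s})$, then $\Db(b)=(rs-|\la|)/d$.
\end{proposition}

\begin{proof}
If $\di=(1,1)$ and $r=1$, then $b=u$ by \eqref{E:KR}. Otherwise $r$ is admissible,
and we work with $J_r$-crystals and weights in $\mathbb{R}^r$. Note that
$\la\in\Pa_r$ and $a_\la^{(s^r)}=1$.

Let $Q$ be the $J_r$-component of $u$. We have $\vphi_j(u)=0$ for all $j\in J_r$, by
\eqref{E:face} for $j=0$ and by the weight of $u$ for $j\in L_r$. So $Q$ has lowest
weight $(s^r)$, and $\veps_0(u)=2s/\di_1\ge m$. By Lemma \ref{L:branch} the set
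$\hw_{L_r}^\la(Q)$ has one element. By Theorem \ref{T:hw} and Lemma \ref{L:key}, with
$v=u$ and $k=r$, that element is $b$.

Put $t=m\di_1/2$, so that $2t<s+\di_1$. Let $z$ be the highest vertex of the
irreducible $J_r$-crystal of highest weight $-t\one$. Then $\vphi_0(z)=m$, and
$\vphi_j(z)=0$ for $j\in L_r$. Since $\veps_0(u)\ge m$, the vertex $z\ot u$ is
$J_r$-lowest, of weight $(s^r)-t\one$. Its component $Z$ is obtained from it by
raising operators, and these kill $z$. So every vertex of $Z$ has the form $z\ot x$,
where $x\in Q$ is reached from $u$ by raising operators, $e_0$ being applied only
where $\veps_0>m$. Each such $e_0$ raises $\Db$ by $1$ and lowers the coordinate sum
of the weight by $d$, while the other operators change neither. By \eqref{E:good},
\[
 \Db(x)=\frac{rs-|\wt x|}{d}\qquad\text{whenever }z\ot x\in Z .
\]
By Lemma \ref{L:branch}, $Z$ contains an $L_r$-highest vertex $z\ot x$ of weight
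$\la-t\one$. Then $x\in\hw_{L_r}^\la(Q)$, and so $x=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:DE}]
An operator $e_j$ with $j\in L$ changes no term of \eqref{E:G}. The operator $e_0$
lowers by $d$ the coordinate sum of the factor on which it acts. So by \eqref{E:H} it
changes the two summands of \eqref{E:G} by opposite amounts. Thus $G$ is constant on
$J$-components. The pair $b_i\ot b_j^{(i+1)}$ consists of two adjacent factors in the
image of $b$ under a crystal isomorphism. A Kashiwara operator applied to $b$ either
leaves this pair alone or acts on it. Hence $E$ is constant on $J$-components too.

The left factor of $\RR(b_i\ot b_j^{(i+1)})$ is $b_j^{(i)}$. For fixed $j$, the
correction terms in \eqref{E:E} therefore telescope to
$(|\wt b_j|-|\wt b_j^{(1)}|)/d$. Comparing with \eqref{E:D}, we obtain
\[
 \Db(b)-E(b)=\sum_j\Bigl(\Db(b_j^{(1)})+\frac{|\wt b_j^{(1)}|}{d}\Bigr)-\frac{|\wt b|}{d}.
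\]
If $b$ is $I_0$-highest, so is each $b_j^{(1)}$, being the left factor of an
$I_0$-highest vertex. By Proposition \ref{P:single} the $j$-th summand is then
$r_js_j/d$.
\end{proof}

\section{Coenergy on the top face}

We now compare with type $A$, through the identification \eqref{E:top}.

\begin{theorem}\label{T:EA}
On $F(B^R)$ we have $E=\frac2d\,\Db_A$.
\end{theorem}

The idea is to carry a vertex of $F(B_1\ot B_2)$, without using $n$-arrows, into the
$I_0$-component of $u_1\ot u_2$. The next lemma lets us do this one factor at a time.

\begin{lemma}\label{L:reflect}
Let $r_1+r_2\le n-2$ and $1\le r\le n-2$. For a vector $\mu$ with $\mu_n=0$, put
\[
 w\mu=(-\mu_r,\dots,-\mu_1,\mu_{r+1},\dots,\mu_{n-1},0).
\]
Suppose that $b_1\ot b_2\in F_\xi(B_1\ot B_2)$ for $\xi=(1,\dots,1,0)$, and that
$\RR(b_1\ot b_2)=b_2'\ot b_1'$. Then the $J$-component of $b_1\ot b_2$ contains a
vertex $c_1\ot c_2$, with $\RR(c_1\ot c_2)=c_2'\ot c_1'$, such that
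\[
 \wt c_j=w\wt b_j\quad\text{and}\quad\wt c_j'=w\wt b_j'\qquad\text{for }j=1,2 .
\]
\end{lemma}

\begin{proof}
The four vertices $b_j,b_j'$ lie in faces $F_\xi$, so the last coordinates of their
weights vanish.

Let $\zeta\in\{0,\pm1\}^n$ and suppose that $\mathsf{s}_i\zeta\neq\zeta$. By
\eqref{E:face}, either all vertices of $F_\zeta$ begin their $i$-strings or all of
them end their $i$-strings. Let $S_i$ send each of them to the other end of its
string. Then $\wt S_ix=\mathsf{s}_i\wt x$, so $S_i$ maps $F_\zeta$ to
$F_{\mathsf{s}_i\zeta}$. It commutes with $\RR$. Moreover
$S_i(x_1\ot x_2)=S_ix_1\ot S_ix_2$ by the tensor product rule, since $x_1$ and $x_2$
are at the same end of their strings. So it suffices to realize $w$ by a sequence of
reflections $\mathsf{s}_i$, $i\in J$, each of which changes the current image of
$\xi$.

Let $\di$ be $(1)$ or $(2)$. For $j=r,r-1,\dots,1$ in turn, negate the first entry by
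$\mathsf{s}_0$ and move it to position $j$ by $\mathsf{s}_1,\dots,\mathsf{s}_{j-1}$.
On $\xi$, each step negates an entry $1$ or exchanges a $-1$ with a $1$.

Let $\di=(1,1)$. First bring the final $0$ to the front by
$\mathsf{s}_{n-1},\dots,\mathsf{s}_1$. Then $\mathsf{s}_0$ followed by $\mathsf{s}_1$
acts as
\[
 (0,y,\dots)\longmapsto(-y,0,\dots)\longmapsto(0,-y,\dots).
\]
With this in place of the negation, carry out the previous procedure in positions
$2,\dots,n$. Finally return the $0$ to the end by
$\mathsf{s}_1,\dots,\mathsf{s}_{n-1}$. Again every step changes the image of $\xi$.
\end{proof}

\begin{proposition}\label{P:H}
Let $r_1+r_2\le n-2$. On $F(B_1\ot B_2)$ we have $\RR=\RR_A$ and
$G=\Hb=\frac2d\Hb_A$.
\end{proposition}

\begin{proof}
The map $\RR$ preserves weights. So it restricts to an isomorphism of $L$-crystals
between the top faces, and this must be $\RR_A$. On the top face
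$|\wt b_2|=|R_2|=|\wt b_2'|$, whence $G=\Hb$.

Since $\Hb\circ\RR=\Hb$, and likewise in type $A$, we may assume that
$r:=r_1\ge r_2$. It is enough to consider an $L$-highest vertex $b=b_1\ot b_2$ of the
top face, say of weight $\nu$. The left factors of $b$ and $\RR b$ are $L$-highest, so
$b_1=u_1$ and $b_2'=u_2$. As $\nu_n=0$, Lemma \ref{L:reflect} applies and provides
$c_1\ot c_2$.

We have $\wt c_1=-(s_1^{r})$ and $\|\wt c_2\|=|R_2|$. So $c_1$ is the lowest vertex
of $B(R_1)$, and $c_2\in B(R_2)$. The $f_i$ with $i\in I_0$ thus act on the right
factor of $c_1\ot c_2$, and lead to the product of the lowest vertices of $B(R_1)$
and $B(R_2)$. That product lies in the $I_0$-component of $u_1\ot u_2$. Hence
$\Hb(c_1\ot c_2)=0$.

Because $b_2'=u_2$ and $r_2\le r$, we have $|\wt c_2'|=-|R_2|$. Because $b_1=u_1$, the
coordinates of $\wt b_2$ beyond the $r$-th are those of $\nu$, and so
$|\wt c_2|=-|R_2|+2\sum_{i>r}\nu_i$. As $G$ is constant on $J$-components,
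\[
 \Hb(b)=G(b)=G(c_1\ot c_2)=\frac{|\wt c_2|-|\wt c_2'|}{d}=\frac2d\sum_{i>r}\nu_i .
\]
By \eqref{E:HA} this is $\frac2d\Hb_A(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:EA}]
For $b\in F(B^R)$, Proposition \ref{P:H} shows that the vertices $b_j^{(i)}$ are the
same as in type $A$. It also shows that each term of \eqref{E:E} is $2/d$ times the
corresponding term of $\Db_A(b)$ in \eqref{E:D}.
\end{proof}

\section{The main result}

\subsection{Decomposition of one-dimensional sums}

\begin{theorem}\label{T:main}
Let $\geh$ be any nonexceptional affine algebra of kind $\di\in\{(1),(2),(1,1)\}$,
and let $B^R$ be as in \eqref{E:B}. For every $\la\in\Pa_n$,
\[
 \Xb_{\la,B^R}(q)=q^{\frac{|R|-|\la|}{|\di|}}
 \sum_{\nu\in\Pa_n}\ \sum_{\delta\in\Pa^\di}c^\nu_{\la\delta}\;
 \Xb^\vn_{\nu,B_A^R}\bigl(q^{\frac{2}{|\di|}}\bigr).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{T:hw}, each $b\in\hw^\la_{I_0}(B^R)$ lies in $C(v)$ for exactly one
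$v\in\hw_L(B_A^R)$, and each $v$ arises from $a_\la^{\wt v}$ vertices $b$. By
Theorems \ref{T:DE} and \ref{T:EA},
\[
 \Db(b)-\frac{|R|-|\la|}{d}=E(b)=E(v)=\frac2d\,\Db_A(v).
\]
Therefore
\[
 \Xb_{\la,B^R}(q)=q^{\frac{|R|-|\la|}{d}}\sum_{v\in\hw_L(B_A^R)}
 a_\la^{\wt v}\,q^{\frac2d\Db_A(v)} .
\]
Collecting the vertices $v$ of each weight $\nu$ gives the result.
\end{proof}

\begin{example}
Take $\di=(1)$ and $B^R=B^{1,1}\ot B^{1,1}$. Write $i$ and $\bar\imath$ for the
vertices of $B^{1,1}$ of weights $\epsilon_i$ and $-\epsilon_i$, and $\vn$ for the
vertex of $B(0)$. Then $e_0(1)=\vn$ and $e_0(\vn)=\bar1$. The top face has two
$L$-highest vertices, $1\ot1$ and $1\ot2$, with $\Db_A=0$ and $1$. The paths
\[
 1\ot1\xrightarrow{\,e_0\,}1\ot\vn\xrightarrow{\,e_0\,}1\ot\bar1,
 \qquad
 1\ot2\xrightarrow{\,e_1e_0\,}\vn\ot1\xrightarrow{\,e_0\,}\vn\ot\vn
\]
display all six $I_0$-highest vertices. Their coenergies are $0,1,2$ and $2,3,4$.
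Thus $\Xb_{(1),B^R}=q(1+q^2)$, and the sum for the empty partition is $q^2(1+q^2)$.
\end{example}

\subsection{Stability and parabolic Lusztig $q$-analogues}
The type $A$ sums in Theorem \ref{T:main} do not depend on $n$ in the range
\eqref{E:B}. So the theorem also proves that, in this range, $\Xb_{\la,B^R}(q)$
depends on $\geh$ only through its kind. It is the stable sum denoted
$\Xb^\di_{\la,B^R}(q)$ in \cite{LOS}.

\begin{remark}
The stable parabolic Lusztig $q$-analogues have an expansion of the same shape as
\eqref{E:XK}, by \cite{Lec}. For rectangles of weakly decreasing widths, their
identification with one-dimensional sums in \cite[\S10.2]{LOS} consists in comparing
the two expansions term by term, using the type $A$ case. That deduction needs nothing
about the crystals $B^R$ beyond Theorem \ref{T:main}, and applies unchanged.
\end{remark}

\end{document}
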